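# An elementary proof of the noncommutative Waring–Lagrange theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agler, McCarthy and Young proved that bounded symmetric nc functions of two matrix variables correspond, through the map $(u,v)\mapsto(u,v^2,vuv)$, to bounded holomorphic, conditionally nc functions on a two-dimensional nc-manifold. We give a short, self-contained proof, including the construction of the manifold. It uses only linear algebra and complex analysis in one variable. It also applies to every symmetric free domain, so their hypothesis on direct sums can be dropped.

## 1. Introduction

Write a pair of matrices $(w^1,w^2)$ in the coordinates $u=\frac12(w^1+w^2)$, $v=\frac12(w^1-w^2)$. Interchanging $w^1$ and $w^2$ then sends $w=(u,v)$ to $\tilde w=(u,-v)$. We use these coordinates throughout, and put
$$\pi(u,v)=(u,\,v^2,\,vuv).$$

**Known results.** Wolf [W] showed that the algebra of symmetric free polynomials is not finitely generated. Agler and Young [AY] observed that its elements are nevertheless rational expressions in the components of $\pi$. Their work has been extended to other groups, for functions on the row ball in [CPT] and for rational functions in [KPPV, DV].

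For functions on general free domains, the best result I know is the main theorem of Agler, McCarthy and Young [AMY, Theorem 10.1]. It gives canonical bijections between five classes of functions attached to a symmetric free domain $S$, under the hypothesis
$$w_1,w_2\in S,\quad \pi(w_1)\text{ similar to }\pi(w_2)\quad\Longrightarrow\quad w_1\oplus w_2\in S. \tag{H}$$

I know of no proof other than the original one. It factors a symmetric function through $\pi$ by approximating it with symmetric polynomials and writing these in terms of generators. The approximation is the free Oka–Weil theorem of [AM], which rests on a realization formula. That theorem also underlies the free continuity results used to build the manifold. The proof further uses resultants and the extension of holomorphic functions of several variables across thin sets.

**What is new.** The proof below needs none of these tools, and does not assume (H).

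1. Factorization through $\pi$ follows from a matrix identity. An intertwiner from $\pi(w_1)$ to $\pi(w_2)$ is the sum of one from $w_1$ to $w_2$ and one from $w_1$ to $\tilde w_2$ (Section 3).
2. Singularities are removed by the formula $f(u,v)=\lim_{t\to0}f(u,v+tI)$, which visibly preserves all the required identities (Section 4).
3. The analysis needed for the manifold reduces to one Cauchy integral estimate (Section 5).

Hypothesis (H) is a real restriction. It fails for $S=\{\|v-I\|<1\}\cup\{\|v+I\|<1\}$ at the points $(0,1)$ and $(0,-1)$.

**Borrowed ideas.** The definitions, the charts, the direct-sum device of Proposition 5 and the use of sign functions in Lemma 7 come from [AMY]. The $2\times2$ block arguments in Lemmas 1 and 3 are standard in nc function theory; see [KVV]. The stability of basic sets under the compressions in Lemma 1 is also known; see, for example, [Sh, §3]. The splitting in Proposition 2 is modelled on the familiar averaging argument for a subgroup of index two. Everything we use from these sources is proved below.

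## 2. Definitions and statement

### Sets and functions

Let $\mathbb M^d=\bigsqcup_{n\ge1}M_n(\mathbb C)^d$. Direct sums, similarities and products with a matrix are taken componentwise. A set closed under direct sums is an *nc set*.

A *basic set* is a set $B_\delta=\{x:\|\delta(x)\|<1\}$, where $\delta$ is a matrix of free polynomials. Finite intersections of basic sets are basic, and $x\oplus y\in B_\delta$ if and only if $x,y\in B_\delta$. Unions of basic sets are *free domains*; they form the *free topology*. A free domain is therefore Euclidean open in each size and unitarily invariant. Along with a point $x$, it contains $x\oplus x$ and the direct summands of $x$. Words such as "near" and "limit" refer to the Euclidean topology.

All functions $f:D\to\mathbb M^1$ are *graded*: $f(x)$ has the same size as $x$. Such a function is *conditionally nc*, abbreviated *cnc*, if

- $f(T^{-1}xT)=T^{-1}f(x)T$ whenever $x,\,T^{-1}xT\in D$; and
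- there is a graded function $\hat f$ such that $f(x\oplus y)=f(x)\oplus\hat f(y)$ whenever $x,\,x\oplus y\in D$.

If $D$ is unitarily invariant, exchanging the two summands shows that
$$f(x\oplus y)=f(x)\oplus f(y)\qquad\text{whenever }x,\ y,\ x\oplus y\in D. \tag{1}$$
Conversely, if $D$ contains the direct summands of its points, then (1) gives the second condition, with $\hat f=f$. An *nc function* is a function on an nc set that preserves similarities and satisfies (1).

Given a topology on $\mathbb M^d$, a function on an open set is *holomorphic* if it is locally bounded and each point has an open nc neighbourhood on which the function is nc. A *free variety* in a free domain $D$ is the common zero set of a family of freely holomorphic functions on $D$. The *Zariski-free topology* is generated by the sets obtained from free domains by removing finitely many free varieties.

A two-dimensional *Zariski-free manifold* is a topological space with an atlas of homeomorphisms onto Zariski-freely open subsets of $\mathbb M^2$. Each transition map must be Zariski-freely holomorphic, be defined on a union of nc sets, and be nc on every nc subset of its domain. A function on the manifold is *holomorphic* if it is Zariski-freely holomorphic in every chart.

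### The sets in the theorem

For an open set $\Omega\subseteq\mathbb C$, call a continuous map $\iota:\Omega\to\{1,-1\}$ a *sign*. Using the holomorphic functional calculus, put
$$
\begin{aligned}
W(\Omega)&=\{(u,x)\in\mathbb M^2:\sigma(x)\subseteq\Omega\},\\
U(\Omega)&=\{(u,x)\in W(\Omega):u\,\iota(x)\ne\iota(x)\,u\text{ for every nonconstant sign }\iota\}.
\end{aligned}
$$
Both are similarity-invariant nc sets, and
$$\lambda\in U(\Omega),\ w\in W(\Omega)\quad\Longrightarrow\quad\lambda\oplus w\in U(\Omega). \tag{2}$$

For each nonempty finite set $\gamma\subset\mathbb C\setminus\{0\}$, fix any $r_\gamma>0$ such that $r_\gamma<|c|$ for $c\in\gamma$ and $4r_\gamma<|c-c'|$ for distinct $c,c'\in\gamma$. Let $\Delta_\gamma$ be the union of the open discs of radius $r_\gamma$ centred at the points of $\gamma$.

A *branch* is a holomorphic square root $s$ of $z$ on some $\Delta_\gamma$. Write $\Delta_s$ for its domain and $\Omega_s$ for its image. Then $s:\Delta_s\to\Omega_s$ is biholomorphic, its inverse is squaring, and $\Omega_s\cap(-\Omega_s)=\emptyset$. Hence
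$$\omega_s(u,x)=(u,s(x))$$
maps $W(\Delta_s)$ bijectively onto $W(\Omega_s)$, and $U(\Delta_s)$ onto $U(\Omega_s)$. It respects direct sums and similarities.

Let $S\subseteq\mathbb M^2$ be a free domain that is *symmetric*, meaning invariant under $w\mapsto\tilde w$. Define
$$S_o=S\cap\bigcup_sW(\Omega_s),\qquad S_{oo}=S\cap\bigcup_sU(\Omega_s),\qquad G_o=\pi(S_o),\qquad G_{oo}=\pi(S_{oo}).$$
The sets $S_o$ and $S_{oo}$ are unitarily invariant. They are symmetric because $-s$ is a branch whenever $s$ is. The set $G_{oo}$ is covered by the images of the injections
$$\Phi_s=\pi\circ\omega_s:\ (u,x)\longmapsto\big(u,\,x,\,s(x)\,u\,s(x)\big),\qquad (u,x)\in E_s:=U(\Delta_s)\cap\omega_s^{-1}(S).$$
These are the sets and inverse charts of [AMY, §§8–9], written in the coordinates $(u,v)$.

Suppose that $\sigma(v)\cap\sigma(-v)=\emptyset$. Take $\gamma=\sigma(v^2)$ and the branch $s$ on $\Delta_\gamma$ with $s(\zeta^2)=\zeta$ for all $\zeta\in\sigma(v)$. Denote its image by $\Omega(v)$. This set depends only on $\sigma(v)$ and contains $\sigma(v)$, with one eigenvalue in each component. Also $\Omega(-v)=-\Omega(v)$. In particular,
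$$S_o=\{(u,v)\in S:\sigma(v)\cap\sigma(-v)=\emptyset\}. \tag{3}$$
So $S_o$ is Euclidean open, and along with a point $w$ it contains $w\oplus w$ and the direct summands of $w$.

### The theorem

For $X=S,S_o,S_{oo}$, let $A(X)$ be the space of bounded cnc functions on $X$ that are *symmetric*, meaning $f(\tilde w)=f(w)$. For $X=G_o,G_{oo}\subseteq\mathbb M^3$, let $A(X)$ be the space of all bounded cnc functions on $X$. Restriction and the pullback $\pi^*F=F\circ\pi$ give a commutative diagram
$$
\begin{array}{ccccc}
A(S)&\longrightarrow&A(S_o)&\longrightarrow&A(S_{oo})\\
&&\big\uparrow{\scriptstyle\pi^*}&&\big\uparrow{\scriptstyle\pi^*}\\
&&A(G_o)&\longrightarrow&A(G_{oo}).
\end{array}
$$

**Theorem.** *Let $S$ be any symmetric free domain in $\mathbb M^2$.*

**(a)** *Every arrow in the diagram is a bijection and preserves the supremum norm.*

**(b)** *The set $S_{oo}$ is Zariski-freely open, and the charts $\Phi_s^{-1}$ make $G_{oo}$ a two-dimensional Zariski-free manifold. Every function in $A(S_{oo})$ is Zariski-freely holomorphic, and every function in $A(G_{oo})$ is holomorphic on the manifold.*

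By (b), the spaces $A(S)$, $A(S_o)$, $A(S_{oo})$, $A(G_{oo})$, $A(G_o)$ are exactly the classes (i)–(v) of [AMY, Theorem 10.1]. So this is their theorem, with (H) removed.

## 3. Factoring through $\pi$

**Lemma 1.** *Let $f$ be cnc on a free domain $D$. If $x,y\in D$ and $Lx=yL$, then $Lf(x)=f(y)L$.*

*Proof.* Suppose first that $y\oplus x\in D$. The invertible matrix $\begin{pmatrix}I&L\\0&I\end{pmatrix}$ commutes with $y\oplus x$. It therefore commutes with $f(y\oplus x)=f(y)\oplus f(x)$, which is the assertion.

In general we may assume $L\neq0$. Write $L=JTK^*$, where $J$ and $K$ are isometries onto $\operatorname{ran}L$ and $(\ker L)^\perp$, and $T$ is invertible. Put $x'=K^*xK$ and $y'=J^*yJ$. Since $\ker L$ is invariant under $x$ and $\operatorname{ran}L$ is invariant under $y$,
$$K^*x=x'K^*,\qquad Tx'=y'T,\qquad Jy'=yJ.$$
Thus $\delta(x')$ is a compression of $\delta(x)$ for every $\delta$. Any basic set containing $x$ therefore contains $x'$ and $x'\oplus x$, so these points lie in $D$. Likewise $y'$ and $y\oplus y'$ lie in $D$. Apply the first case to $K^*$ and $J$, and similarity to $T$:
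$$Lf(x)=JTf(x')K^*=Jf(y')TK^*=f(y)L.\qquad\square$$

**Proposition 2.** *For each $f\in A(S)$ there is $F\in A(G_o)$ with $F\circ\pi=f$ on $S_o$.*

*Proof.* Let $w_i=(u_i,v_i)\in S$, with $v_1$ and $v_2$ invertible. We claim that
$$L\pi(w_1)=\pi(w_2)L\quad\Longrightarrow\quad Lf(w_1)=f(w_2)L. \tag{4}$$
Since $Lv_1^2=v_2^2L$, we can define
$$L'=v_2Lv_1^{-1}=v_2^{-1}Lv_1.$$
Then $Lv_1=v_2L'$ and $L'v_1=v_2L$. Also $Lu_1=u_2L$, and
$$L'u_1=v_2^{-1}L(v_1u_1v_1)v_1^{-1}=v_2^{-1}(v_2u_2v_2)Lv_1^{-1}=u_2L'.$$
Consequently
$$(L+L')\,w_1=w_2\,(L+L'),\qquad (L-L')\,w_1=\tilde w_2\,(L-L').$$
Lemma 1 and the symmetry of $f$ give $(L\pm L')f(w_1)=f(w_2)(L\pm L')$. Adding these two equations proves (4).

By (3), $v$ is invertible at every point of $S_o$. So (4) with $L=I$ shows that $F(\pi(w))=f(w)$ defines a bounded function on $G_o$. With $L$ invertible, it shows that $F$ preserves similarities.

Finally, suppose that $z_1\oplus z_2=\pi(w)$, where $w=(u,v)\in S\cap W(\Omega_s)$. Then $u$ and $v^2$ are block diagonal, and hence so is $v=s(v^2)$. Thus $w=w_1\oplus w_2$, with $w_i\in S_o$ and $\pi(w_i)=z_i$. It follows that $z_1,z_2\in G_o$ and $F(z_1\oplus z_2)=F(z_1)\oplus F(z_2)$. $\square$

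## 4. Extension

**Lemma 3.** *Let $D$ be $S$ or $S_o$, and let $g\in A(D)$. For $w,e\in M_n(\mathbb C)^2$, the function $t\mapsto g(w+te)$ is holomorphic on $\{t\in\mathbb C:w+te\in D\}$.*

*Proof.* It suffices to differentiate at $t=0$ when $w\in D$. Since $D$ is open and contains $w\oplus w$, we can fix $c>0$ such that both $(w+te)\oplus w$ and
$$X(t)=\begin{pmatrix}w+te&ce\\0&w\end{pmatrix}$$
lie in $D$ for all small $t$. For $t\ne0$ these two points are similar by $\begin{pmatrix}I&(c/t)I\\0&I\end{pmatrix}$. Hence
$$g(X(t))=\begin{pmatrix}g(w+te)&\dfrac ct\big(g(w+te)-g(w)\big)\\[1mm]0&g(w)\end{pmatrix}.$$
The left side is bounded, so $g(w+te)\to g(w)$ as $t\to0$. Thus $g$ is continuous along every complex line, in every size. Applying this to the line $X(t)$ shows that the difference quotient in the corner converges. $\square$

**Proposition 4.** *Each $g\in A(S_o)$ has a unique extension $f\in A(S)$, and $\|f\|_\infty=\|g\|_\infty$.*

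*Proof.* For $w=(u,v)\in S$ put $w_t=(u,v+tI)$. Only finitely many $t$ satisfy $\zeta+\zeta'+2t=0$ for some $\zeta,\zeta'\in\sigma(v)$. So, by (3), $w_t\in S_o$ for all small $t\neq0$. By Lemma 3, $g(w_t)$ is a bounded holomorphic function of $t$ on a punctured disc. Its singularity is removable, and we define
$$f(w)=\lim_{t\to0}g(w_t).$$
This function extends $g$ and has the same bound. The map $w\mapsto w_t$ commutes with direct sums and similarities, so $f$ is cnc. It is symmetric because $g(u,-v+tI)=g(u,v-tI)$. By Lemma 3 for $D=S$, every extension in $A(S)$ is given by this limit. $\square$

**Proposition 5.** *Each $g\in A(S_{oo})$ has a unique extension $f\in A(S_o)$, and $\|f\|_\infty=\|g\|_\infty$.*

*Proof.* Call $\lambda$ a *partner* of $w=(u,v)\in S_o$ if $\lambda\in U(\Omega(v))$ and $\lambda\oplus w\in S$. In that case both $\lambda$ and $\lambda\oplus w$ lie in $S_{oo}$, by (2).

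There are partners arbitrarily near $w$. Indeed, for each of the finitely many nonconstant signs $\iota$ on $\Omega(v)$, the matrix $\iota(v)$ has both eigenvalues $1$ and $-1$, so its commutant is a proper subspace. Hence $(u',v)\in U(\Omega(v))$ for a dense set of $u'$. Moreover $(u',v)\oplus w\in S$ when $u'$ is near $u$, because $w\oplus w\in S$.

So $\hat g$ is defined on all of $S_o$. Let $f$ be its restriction to $S_o$. For every partner $\lambda$ of $w$,
$$g(\lambda\oplus w)=g(\lambda)\oplus f(w). \tag{5}$$
This gives $\|f\|_\infty\le\|g\|_\infty$. By (1), $f$ extends $g$. Also by (1), any extension in $A(S_o)$ satisfies (5), which proves uniqueness. Three checks remain.

*Symmetry.* If $\lambda$ is a partner of $w$, then $\tilde\lambda$ is a partner of $\tilde w$. So (5) and the symmetry of $g$ give $f(\tilde w)=f(w)$.

*Similarities.* Let $w,\,T^{-1}wT\in S_o$. Choose a partner $\lambda$ so near $w$ that $T^{-1}\lambda T$ is a partner of $T^{-1}wT$. Conjugating (5) by $T\oplus T$ gives $f(T^{-1}wT)=T^{-1}f(w)T$.

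*Direct sums.* Let $\lambda$ be a partner of $x\oplus y\in S_o$. Then $\lambda\oplus x$ lies in $S$, and hence in $S_{oo}$ by (2). Therefore
$$g(\lambda)\oplus f(x\oplus y)=g(\lambda\oplus x\oplus y)=g(\lambda\oplus x)\oplus f(y)=g(\lambda)\oplus f(x)\oplus f(y).\qquad\square$$

**Proof of part (a).** The two upper arrows are isometric bijections by Propositions 4 and 5. The vertical arrows are isometric and injective, because $\pi$ maps $S_o$ onto $G_o$ and $S_{oo}$ onto $G_{oo}$. Every function in $A(S_o)$ or $A(S_{oo})$ is the restriction of some $f\in A(S)$, so Proposition 2 shows that both vertical arrows are surjective. By commutativity, the lower arrow is also an isometric bijection. $\square$

## 5. The manifold

**Lemma 6.** *Let $h$ be holomorphic on an open set $\Omega\subseteq\mathbb C$. For every basic set $B_\delta$, the set*
$$\{(u,x)\in W(\Omega):(u,h(x))\in B_\delta\}$$
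*is a free domain. In particular, $W(\Omega)$ is a free domain, on which $(u,x)\mapsto(u,h(x))$ is freely continuous and freely locally bounded.*

*Proof.* Let $(u_0,x_0)$ belong to this set. Choose $\rho$ with $\|\delta(u_0,h(x_0))\|<\rho<1$, and choose $R>\max(\|u_0\|,\|x_0\|)$. Let $q$ be the characteristic polynomial of $x_0$. By Hermite interpolation, $h=p+qh_1$ with $p$ a polynomial and $h_1$ holomorphic on $\Omega$. Since $q(x_0)=0$, the basic set
$$N_\varepsilon=\{(u,x):\|u\|<R,\ \|x\|<R,\ \|q(x)\|<\varepsilon,\ \|\delta(u,p(x))\|<\rho\}$$
contains $(u_0,x_0)$ for every $\varepsilon>0$.

Take disjoint closed discs in $\Omega$ centred at the zeros of $q$. Let $C$ be the union of their boundaries, and let $m>0$ be the minimum of $|q|$ off their interiors. Suppose that $\varepsilon<m/2$ and $(u,x)\in N_\varepsilon$. Then $|q|<m$ on $\sigma(x)$, so $\sigma(x)$ lies inside the discs. Write $q(z)-q(x)=(z-x)k(z,x)$ with $k$ a polynomial. Cauchy's formula becomes
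$$h_1(x)=\frac1{2\pi i}\int_C h_1(z)\,k(z,x)\,\big(q(z)-q(x)\big)^{-1}\,dz.$$
The inverse has norm at most $2/m$. So $h_1(x)$ is bounded independently of $x$, its size and $\varepsilon$, and $h(x)=p(x)+O(\varepsilon)$ uniformly on $N_\varepsilon$. Since $\delta$ is polynomial and $u$, $p(x)$ are bounded,
$$\|\delta(u,h(x))\|\le\rho+O(\varepsilon)<1$$
throughout $N_\varepsilon$ when $\varepsilon$ is small. This proves the first assertion, and hence continuity. For the other assertions take $\delta=0$, or take $B_\delta$ to be a large norm ball. $\square$

**Lemma 7.** *If $\Phi_s(E_s)$ meets $\Phi_{s'}(E_{s'})$, then either $s'=s$ throughout $\Delta_s\cap\Delta_{s'}$, or $s'=-s$ throughout that set. Consequently $\Phi_s=\Phi_{s'}$ on $E_s\cap E_{s'}$.*

*Proof.* Let $r$ and $r'$ be the radii of the discs of $\Delta_s$ and $\Delta_{s'}$, and assume $r\le r'$. The gaps between the discs of $\Delta_{s'}$ exceed $2r'$, so each disc of $\Delta_s$ meets at most one of them. The intersection is connected, so $s'/s$ is a constant $\pm1$ on it. Hence there is a sign $\iota$ on $\Delta_s$ with $s'=\iota s$ on $\Delta_s\cap\Delta_{s'}$.

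A common point of the two images gives $(u,x)\in E_s\cap E_{s'}$ with $s(x)us(x)=s'(x)us'(x)$. Cancelling the invertible matrix $s(x)$ gives $u=\iota(x)u\iota(x)$, so $u$ commutes with $\iota(x)$. Since $(u,x)\in U(\Delta_s)$, the sign $\iota$ is constant. $\square$

**Proof of part (b).** Let $\Omega$ be $\Delta_s$ or $\Omega_s$. It has finitely many signs $\iota$. Each function $u\iota(x)-\iota(x)u$ is nc on $W(\Omega)$ and, by Lemma 6, freely locally bounded. So its zero set is a free variety, and $U(\Omega)$ is a Zariski-freely open nc set. Lemma 6 also shows that $\omega_s^{-1}(S)$ is a free domain. Letting $B$ range over basic sets, we have
$$S_{oo}=\bigcup_s\ \bigcup_{B\subseteq S}\big(B\cap U(\Omega_s)\big),\qquad E_s=\bigcup_{B\subseteq\omega_s^{-1}(S)}\big(B\cap U(\Delta_s)\big). \tag{6}$$
Every term in these unions is a Zariski-freely open nc set.

By Lemma 7, each transition map $\Phi_{s'}^{-1}\circ\Phi_s$ is either empty or the identity on $E_s\cap E_{s'}$. By (6), that intersection is a union of Zariski-freely open nc sets. Declare a subset of $G_{oo}$ open when its preimage under every $\Phi_s$ is Zariski-freely open. If $N\subseteq E_s$ is open, then $\Phi_{s'}^{-1}(\Phi_s(N))$ is empty or equal to $N\cap E_{s'}$. So each $\Phi_s$ is a homeomorphism onto an open set, and $G_{oo}$ is a Zariski-free manifold. An atlas determines its topology, so this is the manifold of [AMY].

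Finally, by part (a), each element of $A(S_{oo})$ is the restriction of some $f\in A(S)$. Likewise, for each $F\in A(G_{oo})$ there is $f\in A(S)$ with $F\circ\Phi_s=f\circ\omega_s$ for all $s$. The functions $f$ and $f\circ\omega_s$ are bounded, and they are nc on the terms of the first and second union in (6), respectively. They are therefore Zariski-freely holomorphic. This completes the proof of the Theorem. $\square$

## 6. The two companion theorems

The same arguments give the two variants proved in [AMY].

**Locally bounded functions** ([AMY, Theorems 1.5 and 10.11]). In the definition of $A(X)$, replace boundedness by the following condition: each point of $S$ has a free neighbourhood $N$ such that the function is bounded on $N\cap X$, or on $\pi(N)\cap X$ when $X=G_o$ or $G_{oo}$. (The word "bounded" that opens item (v) of their Theorem 10.11 must be omitted.) The Theorem remains true, apart from the statement about norms.

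Indeed, Lemma 3 and Section 5 need only local bounds. Propositions 4 and 5 preserve the bound on each basic set $B\subseteq S$, since $w_t$ and $\lambda\oplus w$ can be taken in $B$ when $w\in B$. In Proposition 2, suppose that $w=(u,v)\in B$ and $\pi(w)\in G_o$. Then $v^2$ is invertible, so (4) gives $F(\pi(w))=f(w)$. Thus a bound for $f$ on $B$ is a bound for $F$ on $\pi(B)\cap G_o$.

**All holomorphic functions on $S_{oo}$** ([AMY, Theorem 9.15]). By Lemma 7, the fibres of $\pi:S_{oo}\to G_{oo}$ are the pairs $\{w,\tilde w\}$. By Lemma 6, applied to $s$ and to squaring, $\omega_s:W(\Delta_s)\to W(\Omega_s)$ is a free homeomorphism. Both it and its inverse respect direct sums and similarities. It therefore preserves free holomorphy and free varieties, and hence the Zariski-free topology and Zariski-free holomorphy. So $F\mapsto F\circ\pi$ is a bijection from the holomorphic functions on $G_{oo}$ onto the symmetric Zariski-freely holomorphic functions on $S_{oo}$.
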